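\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ent}{H}
\DeclareMathOperator{\MI}{MI}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Entropic Compressibility of General Lévy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fageot, Fallah, and Horel computed the small-time differential entropy $h(L_t)$ of Lévy processes that are locally symmetric and self-similar and have a finite moment. We extend their theorem to every process attracted to a nondegenerate law at time zero, and replace the moment assumption by a necessary and sufficient one. We then drop the existence of a limit law. For every Lévy process of finite entropy, we bound the differential and the quantized entropy on both sides by the volume $V(\lambda)$ of the set where the characteristic exponent $\Psi$ satisfies $-\Re\Psi\le\lambda$. It follows that $h(L_t)=\frac1\alpha\log t+O(1)$ if and only if $V(\lambda)\asymp\lambda^{1/\alpha}$. For $\alpha>1$ this is equivalent to $-\Re\Psi(\xi)\asymp|\xi|^\alpha$, and for every $\alpha\le1$ it is not. Finally, we find the leading term of $h(L_t)$ whenever the Lévy measure is unimodal near the origin, including when the Blumenthal--Getoor index is zero.
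\end{abstract}

\section{Introduction}

The cost of storing a random signal depends on how finely it is sampled and how finely each sample is rounded. For a Lévy process $L=(L_t)_{t\ge0}$, observed on $[0,1]$ with time step $1/n$ and amplitude step $1/m$, Ghourchian, Amini, and Gohari~\cite{GAG} proposed to measure this cost by the Shannon entropy of the $n$ rounded increments,
\[
\cH_{n,m}(L)=n\ent\big(\fl{mL_{1/n}}\big).
\]
When $\ent(\fl{L_1})$ and the differential entropy $h(L_{1/n})$ are finite, $\cH_{n,m}(L)/n-\log m$ tends to $h(L_{1/n})$ as $m\to\infty$. One is thus led to study $h(L_t)$ as $t\to0^+$.

The main theorem of Fageot, Fallah, and Horel~\cite[Theorem 4.3]{FFH} treats processes with a finite absolute moment of some positive order and with characteristic exponent $\Psi(\xi)\sim-\gamma|\xi|^\beta$ at infinity. Then $t^{-1/\beta}L_t$ converges in law to a symmetric stable variable $Y_\beta$, and they prove that
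\begin{equation}\label{eq:ffh}
h(L_t)=\frac1\beta\log t+h(Y_\beta)+o(1).
\end{equation}
For other processes with Blumenthal--Getoor index $\beta$, they obtain the one-sided bound $\liminf h(L_t)/\log t\ge1/\beta$ under moment and sector conditions~\cite[Theorem 4.5]{FFH}. They leave three cases open: non-symmetric limits, processes that are not locally self-similar, and $\beta=0$. This paper addresses all three.

\subsection{Contributions: Entropy and the Volume of Level Sets}

Write $\psi=-\Re\Psi$, and let $V(\lambda)$ be the Lebesgue measure of $\{\psi\le\lambda\}$. As in~\cite{FFH}, we say that $L$ has \emph{finite entropy} if $\ent(\fl{L_1})<\infty$. This is the only integrability assumption in the paper, and no sector condition is used.

\begin{itemize}
\item \emph{The limit theorem under a necessary and sufficient condition.} Suppose that $(L_t-b_t)/a_t$ converges in law to a nonconstant $Y$, for some $a_t>0$ and $b_t\in\R$. Theorem~\ref{thm:limit} shows that
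\[
h(L_t)=\log a_t+h(Y)+o(1)
\]
if $L$ has finite entropy, and that $h(L_t)=+\infty$ for all $t>0$ otherwise.

\item \emph{Two-sided bounds without a limit law.} Theorem~\ref{thm:bounds} bounds $h(L_t)$ above and below in terms of $V$, for every process of finite entropy. Theorem~\ref{thm:quant} gives bounds on $\cH_{n,m}(L)$ that are uniform in $n$ and $m$ and allow singular marginals. We deduce in Theorem~\ref{thm:iff} that
\begin{align*}
h(L_t)\sim\tfrac1\alpha\log t&\iff V(\lambda)=\lambda^{1/\alpha+o(1)},\\
h(L_t)=\tfrac1\alpha\log t+O(1)&\iff V(\lambda)\asymp\lambda^{1/\alpha}.
\end{align*}

\item \emph{A converse with a sharp threshold.} For $\alpha\in(1,2]$, the last condition is equivalent to $\psi(\xi)\asymp|\xi|^\alpha$ (Theorem~\ref{thm:rigid}). This fails for every $\alpha\le1$ (Proposition~\ref{prop:lacunary}). For instance, there is a process with $\beta=2$ whose entropy stays within a constant of that of the Cauchy process.

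\item \emph{Index zero.} If the Lévy measure is unimodal up to a finite measure, Theorem~\ref{thm:unimodal} gives
\[
h(L_t)\sim-\int_1^\infty e^{-t\psi(\xi)}\frac{\rd\xi}{\xi}
\]
for every value of $\beta$, provided that the integral is finite for all $t>0$. The two sides are always finite or infinite together.
\end{itemize}

\subsection{Related Work}

\paragraph*{Entropic Limit Theorems.}
Stable and compound Poisson processes were treated in~\cite{GAG}. To our knowledge, the results of~\cite{FFH} are the most general ones available at small times. Their large-time counterparts for sums of i.i.d.\ variables are due to Barron~\cite{Barron} and to Bobkov, Chistyakov, and Götze~\cite{BCG}. Our proof of Theorem~\ref{thm:limit} takes from~\cite{FFH} the uniform convergence of densities. The control of the entropy in the tails is different, since no moments are available.

\paragraph*{Volume Growth \& Transition Densities.}
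Knopova and Schilling~\cite{KS} used $V$ to estimate the transition density at the origin; see also~\cite{JKLS}. Grzywny and Szczypkowski~\cite{GS} relate the supremum of the density to scaling conditions on $\psi$. Such estimates bound $h(L_t)$ from below, and the lower bound in Theorem~\ref{thm:bounds} is of this standard kind. Our contribution there is the upper bound. Bobkov and Madiman~\cite{BM} bound the entropy of infinitely divisible laws on both sides under convexity assumptions on the density. For random walks on groups, see~\cite{PZ} for entropy bounds in terms of return probabilities, and~\cite{Tao,Blachar} for the structure forced by slow entropy growth.

\paragraph*{Fourier Analysis \& Sumsets.}
The test function in Lemma~\ref{lem:dual} follows the duality argument of inverse Littlewood--Offord theory~\cite{NV}. Proposition~\ref{prop:LlogL} is related to classical rearrangement inequalities for the Fourier transform~\cite{JT}. Here we need the leading constant to be exactly one, with an explicit remainder. The sumset estimate in Lemma~\ref{lem:sumset} is an argument of Ruzsa~\cite{Ruzsa} and Lev~\cite{Lev}. Lacunary Lévy measures are a familiar source of oscillating exponents~\cite{KS}; in Proposition~\ref{prop:lacunary} we tune one so that $V$ does not oscillate.

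\subsection{Outline}

Section~\ref{sec:levy} introduces the volume function, and Section~\ref{sec:entropy} proves the two-sided bounds. The small-time theorems are in Section~\ref{sec:small}. Section~\ref{sec:examples} treats lacunary and unimodal Lévy measures, and Section~\ref{sec:discuss} returns to the compressibility hierarchy. Three auxiliary proofs are deferred to the appendices.

\section{Lévy Processes and their Volume Function}\label{sec:levy}

\subsection{Lévy Processes}

We refer to~\cite{Sato} for background. Throughout, $L$ is a real Lévy process with Gaussian variance $\sigma^2$, Lévy measure $\nu$, and characteristic function $\Phi_{L_t}=e^{t\Psi}$. Thus $|\Phi_{L_t}|=e^{-t\psi}$, where
\[
\psi(\xi)=\frac{\sigma^2\xi^2}{2}+\int_\R(1-\cos\xi x)\,\nu(\mathrm dx).
\]
The function $\psi$ is even and continuous. By Minkowski's inequality, $\sqrt\psi$ is subadditive. The Blumenthal--Getoor index $\beta$ is the infimum of the $p>0$ such that $|\Psi(\xi)|=o(|\xi|^p)$ at infinity.

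We write $|A|$ for Lebesgue measure and $\log^\pm x=\max(\pm\log x,0)$. The notation $f\asymp g$ means that $f/g$ stays between two positive constants for large values of the argument. Positive constants $c,C$ may depend on $L$ and change from line to line. The letter $T$ always denotes an exponential random variable of mean one.

\subsection{The Volume Function}

\begin{definition}
For $\lambda>0$, let $B(\lambda)=\{\xi\in\R:\psi(\xi)\le\lambda\}$. The \emph{volume function} of $L$ is $V(\lambda)=|B(\lambda)|\in(0,\infty]$.
\end{definition}

The function $V$ is nondecreasing and tends to infinity. For $p>\beta$ and large $\lambda$, the set $B(\lambda)$ contains $[0,\lambda^{1/p}]$. Hence
\begin{equation}\label{eq:Vbeta}
\liminf_{\lambda\to\infty}\frac{\log V(\lambda)}{\log\lambda}\ge\frac1\beta.
\end{equation}

\section{Entropy of Lévy Processes}\label{sec:entropy}

\subsection{Processes of Finite Entropy}

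If $L_t$ has a density $p_t$, then $h(L_t)=\E\log^-p_t(L_t)-\E\log^+p_t(L_t)$. If it has none, we set $h(L_t)=-\infty$. The next lemma, proved in Appendix~\ref{app:A}, takes the place of moment estimates.

\begin{lemma}\label{lem:tail}
Let $L$ be a Lévy process.
\begin{enumerate}
\item We have $\ent(\fl{L_s})\le\ent(\fl{L_t})+\log2$ for $s\le t$. Moreover, $\ent(\fl{L_t})$ is finite either for all $t>0$ or for none.
\item If $L$ has finite entropy, there is an integrable function $F$ on $[0,\infty)$ such that
\[
\P\big(p_t(L_t)\le e^{-s}\big)\le F(s)
\]
for all $s\ge0$ and all $t\in(0,1]$ for which $L_t$ has a density.
\end{enumerate}
\end{lemma}

For a process of finite entropy and $t\le1$, it follows that $\E\log^-p_t(L_t)\le C$. In particular, $h(L_t)$ is well defined in $[-\infty,\infty)$.

\subsection{Entropy and Large Values of the Characteristic Function}

If $|\Phi_X|$ is large on a set $S$, then $X$ is likely to lie in a set of measure about $1/|S|$, whatever the shape of $S$. We use this in the following form.

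\begin{lemma}\label{lem:dual}
Let $X$ be a real random variable. Suppose that $|\Phi_X|\ge\theta>0$ on a set $S$ with $0<|S|<\infty$. There is a function $f:\R\to\mathbb C$ such that
\[
|f|\le1,\qquad\int_\R|f|^2=\frac{2\pi}{|S|},\qquad\E|f(X)|\ge\theta,
\]
and $|f'|\le m$ if $S\subset[-m,m]$. If $X$ has a density $p$, then for all $u>0$,
\begin{equation}\label{eq:dual}
\theta\le\P\big(p(X)>u\big)+\Big(\frac{2\pi}{|S|}\,\E\big[p(X);\,p(X)\le u\big]\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
f(x)=\frac1{|S|}\int_S\frac{\overline{\Phi_X(\xi)}}{|\Phi_X(\xi)|}\,e^{i\xi x}\rd\xi.
\]
Then $\E f(X)=|S|^{-1}\int_S|\Phi_X|\ge\theta$. The bounds on $f$ and $f'$ are immediate, and the $L^2$ norm is given by Plancherel's theorem. For~\eqref{eq:dual}, split $\int|f|p$ according to whether $p>u$. Use $|f|\le1$ on $\{p>u\}$ and the Cauchy--Schwarz inequality on its complement.
\end{proof}

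We now integrate~\eqref{eq:dual} over all levels.

\begin{proposition}\label{prop:LlogL}
Let $X$ have density $p$, let $U$ be uniform on $(0,1)$, and set $\tau=\log^+\big|\{\xi:|\Phi_X(\xi)|\ge U\}\big|$. For all $w_0\in\R$ and $s\ge2$,
\[
\E\log^+p(X)\ge\E\Big[\tau-\frac{|\tau-w_0|}{s}\Big]-\log s-5.
\]
\end{proposition}

\begin{proof}
Put $W=\log p(X)$ and
\[
g(w)=w-\frac{|w-w_0|}{s}-\log s,\qquad q(w)=e^{g(w)-w}.
\]
Then $\frac12\le g'\le\frac32$ almost everywhere, $g(0)\le0$, and $\int_\R q=2$.

Let $w>0$ and $0<\theta<\P(\tau\ge w)$. Since $\tau$ is a nonincreasing function of $U$, the set $\{|\Phi_X|\ge\theta\}$ has a subset $S$ of measure $e^w$. Apply~\eqref{eq:dual} with $u=e^{g(w)}$ and let $\theta$ increase to $\P(\tau\ge w)$. This gives
\[
\P(\tau\ge w)\le\P\big(W>g(w)\big)+\sqrt{2\pi q(w)r(w)},\qquad r(w)=\E\big[e^{W-g(w)};\,W\le g(w)\big].
\]
Multiply by $g'(w)$ and integrate over $w>0$. The left side becomes $\E g(\tau)-g(0)$. The first term on the right becomes $\int_{g(0)}^\infty\P(W>y)\rd y\le\E W^+-g(0)$. For the last term, note that $\int qg'\le3$ and
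\[
\int r(w)g'(w)\rd w\le\E\int_W^\infty e^{W-y}\rd y=1.
\]
By Cauchy--Schwarz, this term contributes at most $\sqrt{6\pi}<5$. Hence $\E g(\tau)\le\E W^++5$.
\end{proof}

\subsection{Two-Sided Bounds}

\begin{theorem}\label{thm:bounds}
Let $L$ have finite entropy. Set $\tau_t=\log^+V(T/t)$ and $J(t)=\E\tau_t$. There is a constant $C$ such that, for all $t\in(0,1]$, $w_0\in\R$, and $s\ge2$,
\begin{align}
h(L_t)&\ge\log(2\pi)-\log\E V\big(T/(2t)\big),\label{eq:lower}\\
h(L_t)&\le-\E\Big[\tau_t-\frac{|\tau_t-w_0|}{s}\Big]+\log s+C.\label{eq:upper}
\end{align}
In particular,
\begin{equation}\label{eq:upperJ}
h(L_t)\le-J(t)+\log\big(2+J(t)\big)+C,
\end{equation}
where the right side is $-\infty$ if $J(t)=\infty$.
\end{theorem}

\begin{proof}
By Fubini's theorem, $\E V(T/(2t))=\int e^{-2t\psi}$. If this is finite, then $L_t$ has a square-integrable density, and Jensen's inequality gives $-h(L_t)\le\log\int p_t^2$. Plancherel's theorem yields~\eqref{eq:lower}.

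For~\eqref{eq:upper} we may assume that $L_t$ has a density. With $U=e^{-T}$ we have $\{|\Phi_{L_t}|\ge U\}=B(T/t)$. Thus Proposition~\ref{prop:LlogL} applies with $\tau=\tau_t$, while $\E\log^-p_t(L_t)\le C$ by Lemma~\ref{lem:tail}. For~\eqref{eq:upperJ}, take $w_0=0$ and $s=2+J(t)$, or $s=2$ if $J(t)=\infty$.
\end{proof}

The same method estimates $\cH_{n,m}(L)$ directly, with no assumption of absolute continuity. The relevant quantity is the proportion of the frequency band $[-m,m]$ that lies in $B(\lambda)$. Set
\[
\Lambda_m(\lambda)=-\log\frac{|B(\lambda)\cap[-m,m]|}{2m}.
\]

\begin{theorem}\label{thm:quant}
Let $L$ have finite entropy. There is a constant $C$ such that, for all integers $n,m\ge1$ and with $\ell=1+\log m$,
\[
\Lambda_m(n\ell)-C\le\frac{\cH_{n,m}(L)}{n}\le\Lambda_m(n/\ell)+C.
\]
\end{theorem}

\begin{proof}
Write $X=L_{1/n}$ and $Z=\fl{mX}$, and let $X'$ be an independent copy of $X$. The Fejér kernel $\frac1m\int_{-m}^m(1-|\xi|/m)e^{i\xi x}\rd\xi$ is nonnegative, and it exceeds $2/3$ for $|x|\le1/m$. Together with Jensen's inequality, this gives
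\[
e^{-\ent(Z)}\le\P\big(|X-X'|\le1/m\big)\le\frac3{2m}\int_{-m}^me^{-2\psi(\xi)/n}\rd\xi\le3\big(e^{-\Lambda_m(n\ell)}+e^{-2\ell}\big).
\]
Since $n\ell\ge1$, we have $e^{-\Lambda_m(n\ell)}\ge|B(1)\cap[-1,1]|/(2m)\ge ce^{-2\ell}$. The lower bound follows.

For the upper bound, apply Lemma~\ref{lem:dual} with $S=B(n/\ell)\cap[-m,m]$ and $\theta=e^{-1/\ell}\ge1-1/\ell$. Markov's inequality gives $\P(|f(X)|<3/4)\le4/\ell$. Call a cell $[k/m,(k+1)/m)$ \emph{good} if $|f|\ge3/4$ somewhere in it. Since $|f'|\le m$, each good cell contains an interval of length $1/(4m)$ on which $|f|\ge1/2$. The number of good cells is therefore at most
\[
16m\int|f|^2=16\pi e^{\Lambda_m(n/\ell)}.
\]
To describe $Z$, first specify $\fl X$ and whether the cell of $X$ is good. The cell fails to be good with probability at most $4/\ell$, and in that case at most $m$ values of $Z$ remain. Hence
\[
\ent(Z)\le\ent(\fl X)+\log2+\log(16\pi)+\Lambda_m(n/\ell)+\frac4\ell\log m,
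\]
and $\ent(\fl X)\le C$ by Lemma~\ref{lem:tail}.
\end{proof}

\section{Entropy of Lévy Processes at Small Times}\label{sec:small}

We begin with processes that have a limit law, for which we find $h(L_t)$ up to $o(1)$. We then characterize the two coarser versions of~\eqref{eq:ffh} among all processes of finite entropy.

\subsection{A Small-Time Limit Theorem without Symmetry or Moments}

\begin{theorem}\label{thm:limit}
Let $L$ be a Lévy process. Suppose that $(L_t-b_t)/a_t$ converges in law to a nonconstant $Y$ as $t\to0^+$, for some $a_t>0$ and $b_t\in\R$. Then $Y$ is stable, and $L_t$ has a bounded density for every $t>0$. Moreover:
\begin{enumerate}
\item if $L$ has finite entropy, then $h(L_t)=\log a_t+h(Y)+o(1)$ as $t\to0^+$;
\item otherwise, $h(L_t)=+\infty$ for every $t>0$.
\end{enumerate}
\end{theorem}

A finite moment implies finite entropy~\cite[Corollary 3.8]{FFH}, so~\eqref{eq:ffh} is the case $a_t=t^{1/\beta}$, $b_t=0$. The stability of $Y$ is known~\cite{MM}. We deduce the first part from a statement that also allows limits along subsequences.

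\begin{proposition}\label{prop:subseq}
Let $L$ have finite entropy. Suppose that there are $c,\delta,\xi_0>0$ with $\psi(\xi_0)>0$ and
\begin{equation}\label{eq:scaling}
\psi(u\xi)\ge cu^\delta\psi(\xi)\qquad(u\ge1,\ \xi\ge\xi_0).
\end{equation}
If $t_n\to0^+$, $a_n>0$, and $X_n=(L_{t_n}-b_n)/a_n$ converges in law to a nonconstant $Y$, then $h(Y)$ is finite and $h(X_n)\to h(Y)$.
\end{proposition}

\begin{proof}
The limit $Y$ is infinitely divisible, so $|\Phi_Y|=e^{-\psi_Y}$ with $\psi_Y$ finite and not identically zero. The functions $\psi_n(\xi)=t_n\psi(\xi/a_n)$ converge to $\psi_Y$. After multiplying all $a_n$ by a constant, we may assume that $\psi_Y(1)>0$. Then $\psi(1/a_n)\to\infty$, so $a_n\to0$. For large $n$, comparison with $\psi_n(1)$ through~\eqref{eq:scaling} gives
\begin{equation}\label{eq:psin}
\psi_n(\xi)\ge c|\xi|^\delta\quad(|\xi|\ge1),\qquad\sup_{|\xi|\le r}\psi_n(\xi)\le Cr^\delta\quad(a_n\le r\le1).
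\end{equation}
In the second bound, the range $|\xi|\le\xi_0a_n$ is covered by $\psi_n(\xi)\le C\psi_n(\xi_0a_n)\le Ca_n^\delta$.

By the first bound and dominated convergence, $\Phi_{X_n}\to\Phi_Y$ in $L^1$. Hence the density $q_n$ of $X_n$ converges uniformly to the bounded continuous density $q$ of $Y$. Since $q(Y)>0$ almost surely, $W_n=\log q_n(X_n)$ converges in law to $\log q(Y)$. The $W_n$ are uniformly bounded above. It therefore suffices to bound $\P(W_n\le-s)$, for large $n$, by a fixed integrable function of $s\ge0$. The $W_n$ are then uniformly integrable, and their means converge.

If $s\le2\log(1/a_n)$, apply~\eqref{eq:dual} to $X_n$ with $S=[-e^{-s/2},e^{-s/2}]$ and $u=e^{-s}$. By the second bound in~\eqref{eq:psin},
\[
\P(W_n\le-s)\le Ce^{-\delta s/2}+\sqrt\pi\,e^{-s/4}.
\]
If $s>2\log(1/a_n)$, use $q_n(X_n)=a_np_{t_n}(L_{t_n})$ and Lemma~\ref{lem:tail} to get
\[
\P(W_n\le-s)\le\P\big(p_{t_n}(L_{t_n})\le e^{-s/2}\big)\le F(s/2).
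\]
The sum of the two bounds is the required function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For each integer $k\ge1$, the variable $(L_{kt}-kb_t)/a_t$ converges to a sum of $k$ independent copies of $Y$, while $(L_{kt}-b_{kt})/a_{kt}$ converges to $Y$. By the convergence of types theorem, $Y$ is stable, of some index $\alpha$, and $a_{kt}/a_t\to k^{1/\alpha}$. In particular, $t\psi(y/a_t)\to\gamma|y|^\alpha$ locally uniformly in $y$, for some $\gamma>0$.

Put $r_j=1/a_{2^{-j}}$, so that $r_{j+1}/r_j\to2^{1/\alpha}$. Every large $\xi$ can be written as $yr_j$ with $1\le y\le2^{1+1/\alpha}$, and $j\to\infty$ with $\xi$. Consequently $\psi(u\xi)/\psi(\xi)\to u^\alpha$ for each $u>0$, that is, $\psi$ is regularly varying of index $\alpha$. Potter's bounds~\cite[Theorem 1.5.6]{BGT} give~\eqref{eq:scaling} with $\delta=\alpha/2$. Hence $e^{-t\psi}$ is integrable and $L_t$ has a bounded density. The first part follows by applying Proposition~\ref{prop:subseq} along arbitrary sequences $t_n\to0^+$.

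Now suppose that $L$ has infinite entropy, and fix $t>0$. By Lemma~\ref{lem:tail}, $\ent(\fl{L_t})=\infty$. Write $L_t=X+Z$, where $X$ is the sum of the jumps of modulus greater than one. Then $Z$ is independent of $X$, has finite variance, and satisfies $|\Phi_Z|\le e^{Ct-t\psi}$. Thus $Z$ has a bounded density and $h(Z)$ is finite. Writing $\MI$ for mutual information, the data processing inequality gives
\[
h(L_t)-h(Z)=\MI(X;L_t)\ge\MI(\fl X;\fl{L_t})\ge\ent(\fl{L_t})-\ent(\fl{L_t}-\fl X).
\]
The integer variable $\fl{L_t}-\fl X$ is within distance one of $Z$, so it has finite variance and hence finite entropy. Therefore $h(L_t)=+\infty$.
\end{proof}

\begin{example}
Let $\sigma=0$ and $\nu(\mathrm dx)=x^{-1-\alpha}(\log\frac1x)^\theta\rd x$ on $(0,\frac12)$, with $0<\alpha<2$ and $\theta\in\R$. With $a_t=t^{1/\alpha}(\log\frac1t)^{\theta/\alpha}$ and suitable centering, the limit is a totally skewed stable variable $Y$. Hence
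\[
h(L_t)=\frac1\alpha\log t+\frac\theta\alpha\log\log\frac1t+h(Y)+o(1).
\]
Now add an independent compound Poisson process whose jumps equal $2^{2^k}$ with probability $2^{-k}$, $k\ge1$. The sum has no logarithmic moment. It still has finite entropy and the same limit, so the expansion is unchanged.
\end{example}

\subsection{Necessary and Sufficient Conditions}

\begin{theorem}\label{thm:iff}
Let $L$ have finite entropy, and let $\alpha>0$.
\begin{enumerate}
\item We have
\[
\limsup_{t\to0^+}\frac{h(L_t)}{\log t}=\limsup_{\lambda\to\infty}\frac{\log V(\lambda)}{\log\lambda},\qquad
\liminf_{t\to0^+}\frac{h(L_t)}{\log t}\ge\liminf_{\lambda\to\infty}\frac{\log V(\lambda)}{\log\lambda},
\]
and the inequality is an equality if the upper limits are finite. In particular, $h(L_t)\sim\frac1\alpha\log t$ if and only if $V(\lambda)=\lambda^{1/\alpha+o(1)}$.
\item If $V(2\lambda)\le CV(\lambda)<\infty$ for all $\lambda\ge1$, then $h(L_t)=-\log V(1/t)+O(1)$.
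\item We have $h(L_t)=\frac1\alpha\log t+O(1)$ if and only if $V(\lambda)\asymp\lambda^{1/\alpha}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix $\eps\in(0,1)$. By monotonicity, $J(t)\ge e^{-\eps}\log^+V(\eps/t)$. Thus~\eqref{eq:upperJ} gives
\[
-h(L_t)\ge(1-\eps)e^{-\eps}\log V(\eps/t)-C_\eps.
\]
Letting $t\to0^+$ and then $\eps\to0$ proves ``$\ge$'' for both the upper and the lower limits. It remains to prove ``$\le$'' when $V$ grows at most polynomially. In that case $\E[V(T/(2t));\,T>2t^{-\eps}]\to0$, so~\eqref{eq:lower} gives
\[
-h(L_t)\le\log V(t^{-1-\eps})+C
\]
for small $t$. Again let $t\to0^+$ and then $\eps\to0$.

2. Iterating the doubling condition gives, for $\lambda\ge1$ and $u>0$,
\[
V(u\lambda)\le C(1+u)^CV(\lambda),\qquad\big|\log^+V(u\lambda)-\log V(\lambda)\big|\le C(1+|\log u|).
\]
When $u\lambda<1$, the second bound follows from $|\log V(\lambda)|\le C(1+\log\lambda)$ and $\log\lambda\le|\log u|$. Insert the first bound into~\eqref{eq:lower}. Insert the second into~\eqref{eq:upper} with $s=2$ and $w_0=\log V(1/t)$, and use $\E|\log T|<\infty$.

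3. Sufficiency is a case of part 2. Necessity is a Tauberian argument, given in Appendix~\ref{app:B}.
\end{proof}

\begin{remark}
Part 1 and~\eqref{eq:Vbeta} recover~\cite[Theorem 4.5]{FFH} without the moment and sector conditions. Proposition~\ref{prop:lacunary} below shows that the bound $1/\beta$ can be strict even when $h(L_t)/\log t$ converges.
\end{remark}

\subsection{Recovering the Exponent from the Entropy}

The volume function ignores the shape of the sets $B(\lambda)$. When $V$ grows slower than linearly, subadditivity forces these sets to be comparable to intervals.

\begin{theorem}\label{thm:rigid}
Let $L$ have finite entropy, and let $\alpha\in(1,2]$. Then
\begin{align*}
h(L_t)=\tfrac1\alpha\log t+O(1)&\iff\psi(\xi)\asymp|\xi|^\alpha,\\
h(L_t)\sim\tfrac1\alpha\log t&\iff\psi(\xi)=|\xi|^{\alpha+o(1)}.
\end{align*}
\end{theorem}

The proof rests on the following lemma, proved in Appendix~\ref{app:B}.

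\begin{lemma}\label{lem:sumset}
If $V(4\lambda)<\infty$, then $B(\lambda)$ is compact. Put $R=\max B(\lambda)$ and $K=K(\lambda)=\lceil2R/V(\lambda)\rceil$. Then:
\begin{enumerate}
\item $V(j^2\lambda)\ge j^2V(\lambda)/2$ for all integers $1\le j<K$;
\item $\psi\le9K^2\lambda$ on $[-R,R]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The implications from right to left are immediate from Theorem~\ref{thm:iff}. For the converses, that theorem gives $V(\lambda)\asymp\lambda^\kappa$ or $V(\lambda)=\lambda^{\kappa+o(1)}$, respectively, where $\kappa=1/\alpha<1$.

Let $\lambda$ be large. If $K(\lambda)\ge2$, apply the first part of Lemma~\ref{lem:sumset} with $j=K(\lambda)-1$. In the first case we obtain $j^2\le Cj^{2\kappa}$, so $K$ is bounded. In the second case we obtain $j^2\le2j^{2(\kappa+\eps)}\lambda^{2\eps}$ for each $\eps>0$ and all large $\lambda$, so $K(\lambda)=\lambda^{o(1)}$.

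Since $V(\lambda)\le2R\le K(\lambda)V(\lambda)$, the definition of $R$ and the second part of the lemma give
\[
\psi(\xi)>\lambda\ \text{ if }2|\xi|>K(\lambda)V(\lambda),\qquad\psi(\xi)\le9K(\lambda)^2\lambda\ \text{ if }2|\xi|\le V(\lambda).
\]
In the first case, apply these with $\lambda=c|\xi|^\alpha$ and $\lambda=C|\xi|^\alpha$, respectively. In the second, apply them with $\lambda=|\xi|^{\alpha-\eps}$ and $\lambda=|\xi|^{\alpha+\eps}$.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

\subsection{Lacunary Processes}

Both equivalences in Theorem~\ref{thm:rigid} fail for every $\alpha\le1$.

\begin{proposition}\label{prop:lacunary}
For each $\alpha\in(0,1]$, there is a symmetric Lévy process of finite entropy with $h(L_t)=\frac1\alpha\log t+O(1)$ and
\[
\liminf_{\xi\to\infty}\frac{\log\psi(\xi)}{\log\xi}=0,\qquad\beta=\limsup_{\xi\to\infty}\frac{\log\psi(\xi)}{\log\xi}=2\alpha.
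\]
\end{proposition}

\begin{proof}
First let $\alpha=1$. Put $q_j=2^{j!}$ and $N_j=q_jq_{j-1}$, and set
\[
\psi(\xi)=\sum_{j\ge2}q_j^2\sin^2(\pi\xi/N_j).
\]
This corresponds to the symmetric Lévy measure with mass $q_j^2/4$ at each of $\pm2\pi/N_j$. The jumps are bounded, so $L$ has finite variance and finite entropy.

Let $d_j$ be the distance from $\xi$ to $N_j\Z$. The $j$th term of the series lies between $4d_j^2/q_{j-1}^2$ and $\pi^2d_j^2/q_{j-1}^2$. Since $N_j$ divides $N_k$ for $j\le k$, we get $\psi(N_k)\le Cq_{k-1}^2=N_k^{o(1)}$. Also $\psi(N_k/2)\ge q_k^2=N_k^{2-o(1)}$, and $\psi(\xi)\le C\xi^2$. The two limits follow once we know that $\psi\to\infty$, which the next step shows.

Fix $k\ge2$ and $\rho\in[q_{k-1},q_k]$. If $\psi(\xi)\le\rho^2$, then $d_j\le\rho q_{j-1}/2$ for every $j$, and $d_j=|\xi|$ for large $j$. Whenever $j>k$ and $|\xi|\le\rho q_j/2$, we have $|\xi|\le N_j/2$, and so $|\xi|=d_j\le\rho q_{j-1}/2$. Downward induction yields
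\[
|\xi|\le\rho q_k/2,\qquad d_k\le\rho q_{k-1}/2.
\]
The first condition confines $\xi$ to at most $2\rho/q_{k-1}$ intervals of length $N_k$. In each of them, the second condition defines a set of measure $\rho q_{k-1}$. Hence $V(\rho^2)\le2\rho^2$.

Conversely, suppose that $|\xi|\le\rho q_k$ and $d_k\le\rho q_{k-1}/2$. Summing separately over $j<k$, $j=k$, and $j>k$,
\[
\psi(\xi)\le2q_{k-1}^2+\frac{\pi^2\rho^2}{4}+\pi^2\rho^2q_k^2\sum_{j\ge k}q_j^{-2}\le25\rho^2.
\]
The interval $[-\rho q_k,\rho q_k]$ contains at least $\rho/q_{k-1}$ full periods, so $V(25\rho^2)\ge\rho^2$. Thus $V(\lambda)\asymp\lambda$, and Theorem~\ref{thm:iff} gives $h(L_t)=\log t+O(1)$.

For $\alpha<1$, subordinate this process by an independent standard $\alpha$-stable subordinator. This replaces $\psi$ by $\psi^\alpha$~\cite[Theorem 30.1]{Sato}, and hence $V(\lambda)$ by $V(\lambda^{1/\alpha})\asymp\lambda^{1/\alpha}$. The new process has a finite moment of order $\alpha$, because the subordinator has one of order $\alpha/2$. Theorem~\ref{thm:iff} applies again.
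\end{proof}

\subsection{Unimodal Lévy Measures and the Case $\beta=0$}

Call a Lévy measure \emph{unimodal} if it has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. This includes the Lévy measures of all self-decomposable laws and all subordinate Brownian motions. Set
\[
I(t)=\int_1^\infty e^{-t\psi(\xi)}\frac{\rd\xi}{\xi}.
\]

\begin{theorem}\label{thm:unimodal}
Let $L$ have finite entropy. Suppose that $\nu=\nu_0+\nu_1$, where $\nu_0$ is unimodal and $\nu_1$ is a finite measure. For $t\in(0,1]$, the entropy $h(L_t)$ is finite if and only if $I(t)$ is finite, and then
\begin{equation}\label{eq:unimodal}
-e^{2t\nu_1(\R)}I(t)-3\le h(L_t)\le-I(t)+\log\big(2+I(t)\big)+C.
\end{equation}
In particular, if $I(t)<\infty$ for all $t>0$, then $h(L_t)\sim-I(t)$ as $t\to0^+$.
\end{theorem}

\begin{proof}
Since $1/\xi$ is decreasing,
\[
I(t)=\E\int_{B(T/t)\cap[1,\infty)}\frac{\rd\xi}{\xi}\le\E\log\big(1+V(T/t)/2\big)\le J(t)+1.
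\]
The upper bound follows from~\eqref{eq:upperJ}, as does $h(L_t)=-\infty$ when $I(t)=\infty$. Assume now that $I(t)<\infty$. Then $\psi$ is unbounded, so $\sigma>0$ or $\nu_0$ is infinite.

We use Khinchine's representation: $\nu_0$ is the mixture of the uniform laws on the segments from $0$ to $z$, with respect to a measure $\rho(\mathrm dz)$. This is a Lévy measure, since $\int_0^1\min(1,u^2z^2)\rd u\ge\frac13\min(1,z^2)$. The jumps governed by $\nu_0$ up to time $t$ can therefore be written as $U_iZ_i$. Here $(Z_i)$ is a Poisson process of intensity $t\rho$, and the $U_i$ are independent and uniform on $(0,1)$.

Let $\mathcal G$ be generated by $(Z_i)$ and the jumps governed by $\nu_1$, and let $\sigma W$ be the Brownian part of $L$. The Lévy--Itô decomposition gives
\[
L_t=M+\frac D2,\qquad D=2\sigma W_t+\sum_i(2U_i-1)Z_i,
\]
where $M$ is $\mathcal G$-measurable and the series converges because $\sum Z_i^2<\infty$. The exponential formula for Poisson processes gives
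\begin{equation}\label{eq:PhiD}
0\le\Phi_D(\xi)=\exp\Big(-2t\sigma^2\xi^2-t\int(1-\cos\xi x)\,\nu_0(\mathrm dx)\Big)\le e^{2t\nu_1(\R)}e^{-t\psi(\xi)}.
\end{equation}

Symmetric unimodal laws are closed under convolution (Wintner's theorem) and under weak limits~\cite[Chapter 1]{DJ}. Given $\mathcal G$, the variable $D$ is thus symmetric and unimodal. It is also absolutely continuous, since $\sigma>0$ or there is at least one $Z_i$. The conditional density of $L_t$ therefore satisfies $p_{\mathcal G}(x)\le1/(2|x-M|)$, so that $p_{\mathcal G}(L_t)\le1/|D|$. Moreover, $\E[p_t(L_t)/p_{\mathcal G}(L_t)]\le1$ and $\log^+x\le x$. Hence
\[
-h(L_t)\le\E\log^+p_t(L_t)\le\E\log^-|D|+1.
\]
The inequality $e^{-y}\ge1-y$, used for $r\ge|x|$, gives $\log^-|x|\le\frac14+\int_0^1e^{-x^2/(2r^2)}\rd r/r$. With $N$ standard normal, we have $\E e^{-D^2/(2r^2)}=\E\Phi_D(N/r)$. Using~\eqref{eq:PhiD},
\[
\E\log^-|D|\le\frac14+\E\int_{|N|}^\infty\Phi_D(\xi)\frac{\rd\xi}{\xi}\le\frac14+\E\log^-|N|+e^{2t\nu_1(\R)}I(t).
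\]
Since $\E\log^-|N|<1$, the lower bound follows. The last assertion holds because $I(t)\to\infty$ as $t\to0^+$.
\end{proof}

\begin{example}
Suppose in addition that $\psi(\xi)\sim c(\log\xi)^\theta$, with $c,\theta>0$. This holds, for instance, when $\sigma=0$ and $\nu$ has density $c\theta x^{-1}(\log\frac1x)^{\theta-1}$ on a small interval $(0,x_0)$. Substituting $\xi=e^u$ in $I(t)$ gives
\[
h(L_t)\sim-\Gamma(1+1/\theta)\,(ct)^{-1/\theta}.
\]
Every negative power of $t$ thus occurs among processes with $\beta=0$. For the geometric stable process, $\psi(\xi)=\log(1+|\xi|^\alpha)$, we find $h(L_t)\sim-1/(\alpha t)$.
\end{example}

\begin{remark}
Both sides of~\eqref{eq:unimodal} are attained up to an additive constant. For stable processes, $h(L_t)=-I(t)+O(1)$. For the gamma process of shape $c$, we have $I(t)=1/(ct)+O(1)$, while $h(L_t)=-1/(ct)+\log(1/t)+O(1)$ by~\cite[Proposition 5.5]{FFH}. The same example shows that the logarithmic term in~\eqref{eq:upperJ} cannot be reduced.
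\end{remark}

\section{Discussion and Conclusion}\label{sec:discuss}

\subsection{The Compressibility Hierarchy Revisited}

The hierarchy of~\cite{FFH} orders Lévy processes by their Blumenthal--Getoor index. Theorem~\ref{thm:iff} shows that, on the scale of $\log t$, the invariant that determines the entropy is the growth exponent of $V$. Under the sector condition, a law $h(L_t)\sim\frac1\alpha\log t$ with $\alpha>1$ forces $\beta=\alpha$, by Theorem~\ref{thm:rigid}. For $\alpha\le1$ it does not, and a process can be more compressible than its index suggests. At $\beta=0$, processes with unimodal Lévy measures are ordered by the integral $I(t)$.

\subsection{Future Directions}

\noindent\emph{Superpolynomial volume growth.} When $V$ grows faster than every power, the two bounds of Theorem~\ref{thm:bounds} need not have the same order. We have closed this gap only for Lévy measures that are unimodal up to a finite measure.

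\medskip\noindent\emph{A converse at precision $o(1)$.} Our converses concern bounded and $o(\log(1/t))$ errors. We do not know whether, for a symmetric process and $1<\alpha<2$, convergence of $h(L_t)-\frac1\alpha\log t$ forces convergence in law of $t^{-1/\alpha}L_t$.

\appendix

\section{Deferred Proof from Section~\ref{sec:entropy}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
1. We argue as in~\cite[Proposition 3.5]{FFH}. For independent $X$ and $X'$, the variable $\fl{X+X'}-\fl X-\fl{X'}$ takes values in $\{0,1\}$. Hence
\begin{gather*}
\ent(\fl X)\le\ent(\fl X+\fl{X'})\le\ent(\fl{X+X'})+\log2,\\
\ent(\fl{X+X'})\le\ent(\fl X)+\ent(\fl{X'})+\log2.
\end{gather*}
The first line gives the stated inequality. The second shows that finiteness at time $t$ implies finiteness at time $2t$.

2. Let $g(k)=-\log\P(\fl{L_1}=k)$ and $G=g(\fl{L_1})$, so that $\E G=\ent(\fl{L_1})<\infty$. Since the paths are bounded on $[0,1]$, there is $K$ with $\P(|L_u|\le K)\ge\frac12$ for all $u\in[0,1]$.

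At most $e^{s/2}$ integers $k$ satisfy $g(k)\le s/2$. Let $A$ be the union of the intervals $[k-K,k+1+K]$ over these $k$. If $L_t\notin A$ and $|L_1-L_t|\le K$, then $G>s/2$. By independence of the increments, $\P(L_t\notin A)\le2\P(G>s/2)$. Therefore
\[
\P\big(p_t(L_t)\le e^{-s}\big)\le\P(L_t\notin A)+e^{-s}|A|\le2\P(G>s/2)+(2K+1)e^{-s/2}.
\]
The right side is integrable in $s$ and does not depend on $t$.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:small}}\label{app:B}

\begin{proof}[Proof of necessity in part 3 of Theorem~\ref{thm:iff}]
Put $\kappa=1/\alpha$, and suppose that $h(L_t)=\kappa\log t+O(1)$ as $t\to0^+$. By part 1, $V$ grows at most polynomially. Theorem~\ref{thm:bounds} then shows that $h(L_t)$ is bounded on compact subsets of $(0,1]$, so the hypothesis holds uniformly on $(0,1]$. Define $v=\log^+V$ and, for $\lambda\ge1$,
\[
M(\lambda)=1+\sup_{1\le\lambda'\le\lambda}\big(\kappa\log\lambda'-v(\lambda')\big)^+.
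\]
Since $v$ is nondecreasing, $M(u\lambda)\le M(\lambda)+\kappa\log u$ for $u\ge1$.

Fix $\lambda\ge1$ and let $D=v(\lambda T)-\kappa\log\lambda$. Apply~\eqref{eq:upper} with $t=1/\lambda$, $s=2$, and $w_0=\kappa\log\lambda$. It gives $\E[D-|D|/2]\le C$, that is, $\E D^+\le3\E D^-+C$. Considering in turn the cases $T\ge1$, $1/\lambda\le T<1$, and $T<1/\lambda$, we see that $D^-\le M(\lambda)+\kappa\log^-T$. The event $\{T\ge1\}$ shows that $\E D^+\ge e^{-1}(v(\lambda)-\kappa\log\lambda)$. Hence
\begin{equation}\label{eq:vM}
v(\lambda)\le\kappa\log\lambda+CM(\lambda).
\end{equation}
Applying this at $u\lambda$ gives
\begin{equation}\label{eq:Vu}
V(u\lambda)\le\lambda^\kappa e^{CM(\lambda)}u^C\qquad(u\ge1).
\end{equation}
On the other hand, \eqref{eq:lower} and the hypothesis give
\begin{equation}\label{eq:EV}
\E V(\lambda T/2)\ge c\lambda^\kappa\qquad(\lambda\ge1).
\end{equation}

Suppose that $M$ is unbounded. Then there are values of $\lambda$ for which $A=\kappa\log\lambda-v(\lambda)$ is arbitrarily large and $M(\lambda)\le A+2$. Since $v\ge0$, we have $\lambda\ge e^{A/\kappa}\ge A^2$ for large $A$, so we may apply~\eqref{eq:EV} at $\lambda/A^2$. Split the expectation at $T=2A^2$. Use $V(\lambda)\le\lambda^\kappa e^{-A}$ below this value and~\eqref{eq:Vu} above it. After division by $\lambda^\kappa$,
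\[
cA^{-2\kappa}\le e^{-A}+e^{C(A+2)}\,\E\Big[\Big(\frac{T}{2A^2}\Big)^C;\,T>2A^2\Big]\le e^{-A}+C'e^{CA-2A^2}.
\]
This is false for large $A$. Thus $M$ is bounded, and~\eqref{eq:vM} gives $v(\lambda)=\kappa\log\lambda+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sumset}]
Write $B=B(\lambda)$, and let $jB$ denote its $j$-fold sumset. Subadditivity of $\sqrt\psi$ gives $jB\subset B(j^2\lambda)$. The set $B$ is closed, symmetric, and contains an interval around zero. If it were unbounded, $2B\subset B(4\lambda)$ would have infinite measure. Hence $B$ is compact.

Let $\pi$ be the projection onto the circle $\R/2R\Z$, equipped with Lebesgue measure of total mass $2R$. Raikov's inequality~\cite{Raikov} states that $|A+A'|\ge\min(2R,|A|+|A'|)$ for nonempty compact subsets $A,A'$ of this circle. Since $|\pi(B)|=V(\lambda)$, it follows that
\begin{equation}\label{eq:raikov}
|\pi(jB)|\ge\min\big(2R,\,jV(\lambda)\big).
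\end{equation}

1. Let $A=B+R$, which contains $0$ and $2R$, and set $0A=\{0\}$. For $i\ge1$, the set $iA$ contains both $(i-1)A$ and $(i-1)A+2R$. Every residue class modulo $2R$ that meets $iA$ therefore contains at least one more point of $iA$ than of $(i-1)A$. Integrating over the classes gives $|iA|\ge|(i-1)A|+|\pi(iA)|$. If $j<K$, then $jV(\lambda)<2R$, and~\eqref{eq:raikov} yields
\[
V(j^2\lambda)\ge|jA|\ge\sum_{i=1}^jiV(\lambda)\ge\frac{j^2}{2}V(\lambda).
\]

2. By~\eqref{eq:raikov}, the compact set $\pi(KB)$ has full measure, so it is the whole circle. Any $\xi\in[-R,R]$ can thus be written as $\eta+2Ri$, with $\eta\in KB$ and $i\in\Z$. Since $|\eta|\le KR$, we have $2|i|\le K+1$. As $0$ and $\pm R$ belong to $B$, we conclude that $\xi\in(2K+1)B\subset B(9K^2\lambda)$.
\end{proof}

\end{document}
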